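\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\roi}{\mathfrak{o}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Adl}{\mathbb{A}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title{The optimal error term for automorphic forms of prescribed type on unitary groups}
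\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a definite unitary group of rank $n\ge3$ over a totally real field, and $K$ a compact open subgroup of its adelic points. We prove that every irreducible representation $\tau$ of $K$ that is trivial on the rational center has automorphic multiplicity
\[ C\dim\tau+O\bigl((\dim\tau)^{\frac{n-2}{n-1}}(\log\log\dim\tau)^{\kappa}\bigr), \]
where $\kappa=1$ for $n=3$ and $\kappa=1/(2n-2)$ for $n\ge4$. Both exponents are best possible. We also find the optimal error term for supercuspidal types in every rank. These results sharpen and extend a theorem of Conley on supercuspidal types in prime rank.
\end{abstract}

\section{Introduction}

One can prescribe the ramification of an automorphic representation by requiring it to contain a given representation of a compact subgroup. Weinstein \cite{We} counted Hilbert modular forms in this way, and Conley \cite{Co} carried the method over to definite unitary groups of prime rank, with supercuspidal types at split places. We allow every rank, every place and every irreducible representation of the compact subgroup, and we determine the true order of the error term. Most of the work is local.

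\subsection{Local Theory}\label{sec:local}

Throughout, $n\ge2$ is an integer and
\[ \alpha=\frac{n-2}{n-1}. \]
Let $F$ be a $p$-adic field with ring of integers $\roi$ and residue field of order $q$. Let $E$ be a quadratic \'etale $F$-algebra, and $M$ an Azumaya algebra of degree $n$ over $E$ with an involution $*$ of the second kind. Put $G=\{g\in M: gg^*=1\}$ and let $K$ be a compact open subgroup of $G$. The case $E=F\times F$ gives $\GL_n(F)$ and its inner forms. Let $\epsilon=1,-1,0$ according as $E/F$ is split, inert or ramified, and set
\[ w=\begin{cases} 2 & n=2,\\[2pt] 1+\dfrac{2+\epsilon}{2q} & n=3,\\[8pt] 1+\dfrac{\epsilon}{(n-1)q} & n\ge4.\end{cases} \]

Our main local result, Theorem~\ref{th:local}, says that $|\Tr\tau(x)|\le C(\dim\tau)^\alpha$ for every irreducible representation $\tau$ of $K$ and every noncentral $x\in K$ of finite order. At almost all places of a global group, one can take $C=w+O(q^{-2})$ when $\dim\tau>1$. No classification of the $\tau$ is available. Instead we attach to $\tau$ and $x$ a matrix $X$ commuting with $x$, which controls both the trace and the dimension. The bound then becomes an inequality between elementary divisors of $\ad X$.

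When $G=\GL_n(F)$ and $K=\GL_n(\roi)$, a \emph{supercuspidal type} is an irreducible representation of $K$ that occurs in exactly the unramified twists of some supercuspidal representation $\pi$, among all irreducible representations of $G$. Each $\pi$ has a unique type and contains it once \cite{BK,Pa}.

\subsection{Global Theory}\label{sec:global}

Now let $F$ be totally real, $E/F$ a totally imaginary quadratic extension, and $M$ a central simple $E$-algebra of degree $n$ with an involution of the second kind. Let $G$ be its unitary group, with center $Z$, and assume that $G(F_v)$ is compact for all $v\mid\infty$. Write $\Adl$ for the adeles of $F$. Fix any compact open subgroup $K=\prod_vK_v$ of $G(\Adl)$, so that $K_v=G(F_v)\cong\mathrm U(n)$ for $v\mid\infty$. Let $\mu=Z(F)\cap K$.

\begin{definition}
A \emph{global type} is an irreducible continuous representation $\tau=\bigotimes_v\tau_v$ of $K$ that is trivial on $\mu$. We write $S(\tau)$ for the set of finite places with $\dim\tau_v>1$. We call $\tau$ \emph{supercuspidal} if $S(\tau)\ne\emptyset$ and, for each $v\in S(\tau)$, the pair $(G(F_v),K_v)$ is isomorphic to $(\GL_n(F_v),\GL_n(\roi_v))$ and $\tau_v$ is a supercuspidal type.
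\end{definition}

Triviality on $\mu$ is necessary for $\tau$ to occur in an automorphic representation. The quantity we study is the multiplicity of $\tau$ in $L^2(G(F)\backslash G(\Adl))$,
\[ m(\tau)=\sum_\pi m(\pi)\dim\Hom_K(\tau,\pi), \]
where $\pi$ runs over automorphic representations and $m(\pi)$ is the automorphic multiplicity. Let $R$ be a set of representatives for the finite set $G(F)\backslash G(\Adl)/K$. The groups $K_g=g^{-1}G(F)g\cap K$ are finite, and we put
\[ C_1=\#\mu\cdot\sum_{g\in R}\frac1{\#K_g}. \]

\subsection{Main Theorem}

For a finite place $v$, let $w_v$ be the number defined in section~\ref{sec:local}. Put $\kappa=1$ if $n=3$ and $\kappa=1/(2n-2)$ if $n\ge4$.

\begin{theorem}\label{th:main}
There is a constant $C_2$, depending only on $G$ and $K$, such that every global type satisfies
\begin{equation}\label{eq:main1}
|m(\tau)-C_1\dim\tau|\le C_2(\dim\tau)^{\frac{n-2}{n-1}}\prod_{v\in S(\tau)}w_v
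\end{equation}
and, if $n\ge3$,
\begin{equation}\label{eq:main2}
|m(\tau)-C_1\dim\tau|\le C_2(\dim\tau)^{\frac{n-2}{n-1}}\bigl(\log\log(2+\dim\tau)\bigr)^{\kappa}.
\end{equation}
Suppose that some $K_g$ contains an element with an eigenvalue of multiplicity exactly $n-1$. Then both bounds are attained, up to a positive constant factor, along a sequence of global types with $\#S(\tau)\to\infty$.
\end{theorem}

The last hypothesis holds, for example, if $G$ comes from a hermitian space over $E$ and $K$ contains the stabilizer of a lattice with an orthogonal basis. Some hypothesis is needed, since the error vanishes when all the $K_g$ are central. For supercuspidal types the error is much smaller.

\begin{theorem}\label{th:cusp}
Let $\ell$ be the least prime factor of $n$. There is a constant $C_3$, depending only on $G$ and $K$, such that every supercuspidal global type satisfies
\[ |m(\tau)-C_1\dim\tau|\le\begin{cases} C_3\,n^{\#S(\tau)} & \text{if $n$ is prime,}\\ C_3(\dim\tau)^{1/\ell} & \text{if $n$ is composite.}\end{cases} \]
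Suppose that some $K_g$ contains an element generating a field of degree $\ell$ over $E$. Then the bound is attained, up to a positive constant factor, along a sequence of supercuspidal global types on which it tends to infinity.
\end{theorem}

Here an example is the standard hermitian lattice over $E=\QQ(\zeta)$, with $\zeta$ of order $\ell^2$. It has a monomial automorphism $x$ with $x^\ell=\zeta$.

Conley's theorem concerns prime $n$ and global types that are supercuspidal or have $S(\tau)=\emptyset$. Its error term is $n^{\#S(\tau)}\prod_{v\mid\infty}P_v$, where $P_v$ is a polynomial of degree less than $n(n-1)/2$ in the highest weight $(a_1,\dots,a_n)$ of $\tau_v$. Theorem~\ref{th:cusp} shows that one may take $P_v=1$ when $S(\tau)\neq\emptyset$. In the other case Theorem~\ref{th:main} allows $P_v=(a_1-a_n+n)^{\lceil n(n-2)/2\rceil}$. So our two theorems contain his.

Our reduction to character values at torsion elements is that of \cite{We,Co}. For general groups, Shin \cite{Sh} proved limit formulas in the weight and level aspects. Kim, Shin and Templier \cite{KST} obtained a power saving, without optimizing the exponent, for tame supercuspidal representations at a fixed set of large primes. Fr\k{a}czyk showed that irreducible characters of compact subgroups of $p$-adic reductive groups are bounded at each \emph{regular} semisimple element; see \cite[Prop.~3.1]{Sz}. The error in Theorem~\ref{th:main}, however, comes from the most singular elements. Over finite fields the exponent $(n-2)/(n-1)$ is due to Bezrukavnikov, Liebeck, Shalev and Tiep \cite{BLST} and to Taylor and Tiep \cite{TT}, whose work we use.

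Section~\ref{sec:signature} extends the upper bounds to other signatures at infinity, for regular weights. One case is not treated there: arbitrary types for isotropic groups over $F=\QQ$.

\section{Representations and coadjoint orbits}

In this section and the next, the notation is that of section~\ref{sec:local}. A superscript $x$ denotes fixed points under conjugation by $x$. Compact groups have volume one.

\subsection{Definitions}\label{sec:defs}

Let $\fr g=\{X\in M:X^*=-X\}$. The reduced trace gives a nondegenerate $F$-valued form $\langle X,Y\rangle=\Tr(XY)$ on $\fr g$. Fix a character $\psi$ of $F$ such that $\roi$ is the largest fractional ideal in its kernel. Every character of a finitely generated $\roi$-module $\fr h\subset\fr g$ has the form $\psi_X(Y)=\psi\langle X,Y\rangle$ with $X\in\fr g$. Define
\[ B_X(Y,Y')=\langle X,[Y,Y']\rangle\in F/\roi,\qquad d_X(\fr h)=[\fr h:\text{radical of }B_X\text{ on }\fr h]^{1/2}. \]
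Then $d_X(\fr h)$ is an integral power of $q$. It is multiplicative in $B_X$-orthogonal sums, direct or not. Replacing $\fr h$ by a commensurable module changes it by a factor bounded independently of $X$.

Let $P=\exp\fr p$ be a pro-$p$ subgroup of $G$, where $\fr p$ is a Lie algebra over $\roi$. The orbit method gives a bijection $\Omega\mapsto\rho_\Omega$ from $P$-orbits of characters of $\fr p$ to irreducible representations of $P$, with
\begin{equation}\label{eq:kirillov}
\Tr\rho_\Omega(e^Y)=(\#\Omega)^{-1/2}\sum_{f\in\Omega}f(Y),\qquad \dim\rho_\Omega=d_X(\fr p)\quad\text{if }\psi_X\in\Omega .
\end{equation}
We use it in two situations. If $[\fr p,\fr p]\subset p^2\fr p$, it holds for $Y\in2\fr p$, for every $p$ (\cite{Ho}, \cite[\S2]{JZ}; see also \cite{BS}). If $p$ is odd and $P$ is torsion-free of dimension less than $p$ over $\QQ_p$, it holds for all $Y\in\fr p$ \cite{GS}.

We call $K$ \emph{good} if $F/\QQ_p$ is unramified, $\epsilon=\pm1$, $p$ exceeds both $n^2[F:\QQ_p]+2$ and a sufficiently large constant depending only on $n$, and $K=G\cap\fr M$ for one of the following orders:
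\begin{enumerate}
\item[(I)] $\fr M=M_n(\roi_E)$, with $*$ the conjugate transpose;
\item[(II)] $\fr M=\roi_D\times\roi_D^{\mathrm{op}}$, with $*$ exchanging the factors, where $D$ is a central division algebra of degree $n$ over $F$. Here $K\cong\roi_D^\times$.
\end{enumerate}
We then put $\fr k=\fr g\cap\fr M$. \emph{Whenever $K$ is good, implied constants depend only on $n$.} We write $\GL^+_m(q)$ and $\GL^-_m(q)$ for the finite general linear and unitary groups.

Assume that $K$ is good. A \emph{suborder} is a $*$-stable $\roi_E$-subalgebra $\ca A\subset\fr M$ containing the Jacobson radical of $\fr M$. Let $\ca J$ be the radical of $\ca A$, and put
\begin{gather*}
\fr a=\fr g\cap\ca A,\qquad \fr j=\fr g\cap\ca J,\qquad \fr r=\fr a/\fr j,\\
H=G\cap\ca A,\qquad P=G\cap(1+\ca J),\qquad \sR=H/P.
\end{gather*}
As $\roi_E$ contains a unit negated by $*$, we have $\ca A=\fr a\otimes\roi_E$ and $\ca J=\fr j\otimes\roi_E$. Since $\ca J^n\subset p\fr M\subset\ca J$ and $p$ is large, $P=\exp\fr j$ is torsion-free and \eqref{eq:kirillov} applies.

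Unitary elements lift modulo a topologically nilpotent $*$-stable ideal, by $a\mapsto(aa^*)^{-1/2}a$. So $\sR$ is the unitary group of the semisimple algebra $\ca A/\ca J$. It is a product of groups $\GL^\pm_{m_i}(q^{d_i})$ with $\sum m_id_i\le n$, and $\fr r$ is its Lie algebra. Hence $\#\sR=\#\fr r\,(1+O(q^{-1}))$. The Cayley transform matches $\fr j$ with $P$ modulo the radical of $\fr M$. The same statements hold for centralizers, and therefore
\begin{equation}\label{eq:index}
[K^y:H^y]=[\fr k^y:\fr a^y]\,(1+O(q^{-1}))
\end{equation}
for every $y\in H$ of order prime to $p$, including $y=1$.

\subsection{Two inequalities}

The first inequality is the source of the exponent $\alpha$.

\begin{lemma}\label{lem:matrix}
Let $x\in G$ be noncentral of finite order, and let $X\in\fr g^x$.
\begin{enumerate}
\item[(a)] For a fixed lattice $\fr k\subset\fr g$, we have $d_X(\fr k^x)\ll d_X(\fr k)^\alpha$ uniformly in $X$.
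\item[(b)] Let $K$ be good of type {\rm(I)}, and let $x\in K$ have order prime to $p$. Then $d_X(\fr k^x)\le d_X(\fr k)^\alpha$. If $n\ge3$ and equality holds, then over an unramified extension $\roi'$ with $\fr k\otimes\roi'=M_n(\roi')$,
\[ X\equiv z+p^{-k}X_1\pmod{M_n(\roi')}, \]
where $z$ is a scalar, $k\ge0$, and $X_1$ is integral of rank one and nonzero modulo $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extending scalars raises both sides to the same power, and changing the lattice affects only the constant. So we may assume that $\fr k=M_n(\roi)$ and that $x$ is diagonal. In (b), an unramified extension achieves this with no change of lattice.

For a linear map $T:F^r\to F^s$, let $\len T$ be the length of the image of $\roi^r$ in $F^s/\roi^s$. It is invariant under transposition, and does not increase on passing to a submatrix. We have $d_X(\fr k)^2=q^{\len\ad X}$.

Divide the eigenspaces of $x$ into two groups, of total dimensions $a\ge b\ge1$. Then $X=\mathrm{diag}(A,B)$. Let $T(Y)=AY-YB$ on $a\times b$ matrices, and let $h=\len T$. On the opposite block, $\ad X$ is minus the transpose of $T$. Hence
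\[ \len\ad X=\len\ad A+\len\ad B+2h,\qquad d_X(\fr k^x)^2\le q^{\len\ad A+\len\ad B}. \]
Subtract a scalar from $X$ so that $B_{11}=0$. Restricting to first columns exhibits $A$ as a submatrix of $T$. So if $e_1\ge\dots\ge e_a\ge0$ are the pole orders of the elementary divisors of $A$, then $\sum e_i\le h$.

Write $\Lambda=M_a(\roi)$. The module $(A\Lambda+\Lambda A+\Lambda)/\Lambda$ has length $\sum_{i,j}\max(e_i,e_j)$. The trace maps it onto a module of length $e_1$, and kills the image of $\ad A$. Thus
\begin{equation}\label{eq:adA}
\len\ad A\le(2a-2)e_1+\sum_{i\ge2}(2a-2i+1)e_i\le(2a-2)h .
\end{equation}
Symmetrically, $\len\ad B\le(2b-2)h$. The sum is at most $(n-2)\cdot2h$, which proves both inequalities.

Suppose that $n\ge3$ and equality holds in (b). Then $a\ge2$, and \eqref{eq:adA} forces $e_1=h$ and $e_2=0$. Both $A$ and the transpose of $A_{11}-B$ are submatrices of $T$, so $p^hX$ is integral. This settles the case $h=0$. If $h>0$, the reduction $\bar A$ of $p^hA$ has rank one, so some vector $u$ is not an eigenvector of $\bar A$. The reduction of $p^hT$ is injective on the $b$-dimensional space of matrices whose columns are multiples of $u$. Therefore $h=\len T\ge bh$, so $b=1$ and $B=0$.
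\end{proof}

The second inequality accounts for the exponent $1/\ell$.

\begin{lemma}\label{lem:blocks}
Let $\varphi(t)=\log(1+t^2)$ on $\mathbb R$, or $\varphi(t)=\log\max(1,|t|)$ on a nonarchimedean valued field. Let $\sim$ be an equivalence relation on $\{1,\dots,n\}$ with $d$ classes of equal size. Then for all $t_1,\dots,t_n$,
\[ \sum_{i\sim j}\varphi(t_i-t_j)\le\frac1d\sum_{i,j}\varphi(t_i-t_j). \]
\end{lemma}

\begin{proof}
If $c_i\in\mathbb R$ and $\sum c_i=0$, then $\sum c_ic_j\varphi(t_i-t_j)\le0$. In the real case this follows from $\varphi(t)=2\int_0^\infty(1-\cos st)e^{-s}\,ds/s$. In the other case it follows from $\varphi(t)=\int_0^\infty(1-\mathbf 1_{|t|\le e^s})\,ds$, since $|t_i-t_j|\le e^s$ is an equivalence relation. Take $c$ to be the difference of the indicator functions of two classes, and sum over all pairs of classes.
\end{proof}

\subsection{Preliminary trace bounds}

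Let $K$ be good and let $\ca A$ be a suborder. We treat $P$ and $\sR$ separately. For $P$ we use the Glauberman correspondence, as Conley does for Heisenberg representations in \cite[\S2.2]{Co}.

\begin{lemma}\label{lem:glauberman}
Let $y\in H$ have order prime to $p$ and stabilize a $P$-orbit $\Omega$ of characters of $\fr j$. Then $\Omega$ contains some $\psi_X$ with $X\in\fr g^y$. For any such $X$ and any extension $\tilde\rho$ of $\rho_\Omega$ to $\langle y\rangle P$, we have $|\Tr\tilde\rho(y)|=d_X(\fr j^y)$.
\end{lemma}

\begin{proof}
We may work in a finite quotient of $P$. By coprime action, $\Omega^y$ is a single nonempty $P^y$-orbit \cite[13.8, 13.9]{Is}. Averaging over $\langle y\rangle$ gives $X$. Restriction identifies $\Omega^y$ with an orbit $\omega$ of characters of $\fr j^y$.

By \cite[13.6, 13.14]{Is}, $|\Tr\tilde\rho(y)|$ is the dimension of the Glauberman correspondent of $\rho_\Omega$. It remains to show that this correspondent is $\rho_\omega$. By transitivity of the correspondence, it suffices to treat an automorphism $y$ of prime order $l$, applied in turn to the successive fixed subgroups of $P$. The correspondent is then the unique constituent of $\rho_\Omega|_{P^y}$ with multiplicity prime to $l$ \cite[13.1]{Is}. By \eqref{eq:kirillov}, the multiplicity of $\rho_\omega$ is
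\[ (\#\Omega\cdot\#\omega)^{-1/2}\,\#\{f\in\Omega: f|_{\fr j^y}\in\omega\}. \]
The last set is $y$-stable and has $\#\omega$ fixed points. As $\#\omega$ and $\#\Omega$ are powers of $p$, the multiplicity is prime to $l$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $\sigma$ be an irreducible representation of $\sR$, and let $y\in\sR$ be semisimple. There is $\xi\in\fr r^y$ such that
\[ |\Tr\sigma(y)|^2\ll\#[\xi,\fr r^y]\qquad\text{and}\qquad\#[\xi,\fr r]\ll(\dim\sigma)^2 . \]
\end{lemma}

\begin{proof}
We may assume that $\sR=\GL_m^\pm(q)$. Then $\sR^y$ is the group of points of a rational, possibly nonsplit, Levi subgroup. An irreducible character $\eta$ of either group has a wave front set $\ca O_\eta$, which is a Frobenius-stable unipotent class. Its degree is $q^{\dim\ca O_\eta/2}(1+O(q^{-1}))$.

We use three facts from \cite[\S2]{TT}, which hold unconditionally for groups with connected center in good characteristic. The character of $\sigma$ agrees at $y$ with its Deligne--Lusztig restriction to $\sR^y$. That restriction is a sum of $O(1)$ irreducible characters $\eta$ with signs. Each constituent satisfies $\ca O_\eta\subset\overline{\ca O_\sigma}$. Now choose the constituent $\eta$ of largest degree, and let $\xi\in\fr r^y$ be nilpotent with the Jordan type of $\ca O_\eta$.
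\end{proof}

\section{Bounds on the characters of types}

\begin{theorem}\label{th:local}
Let $x\in K$ be noncentral of finite order, and let $\tau$ be an irreducible representation of $K$.
\begin{enumerate}
\item[(a)] We have $|\Tr\tau(x)|\le C(\dim\tau)^\alpha$, with $C$ independent of $\tau$.
\item[(b)] If $K$ is good of type {\rm(I)}, the order of $x$ is prime to $p$, and $\dim\tau>1$, then
\[ |\Tr\tau(x)|\le\bigl(w+O(q^{-2})\bigr)(\dim\tau)^\alpha . \]
\end{enumerate}
\end{theorem}

The proof occupies the next three subsections.

\subsection{The case of a fixed group}

Here $K$ and $p$ are arbitrary, and $p$ may divide the order of $x$. Fix a $K$-stable lattice $\fr k\subset\fr g$, with associated norm $\|\cdot\|$. Constants may depend on everything except $\tau$. Part (a) of the theorem follows from Lemma~\ref{lem:matrix}(a) and the next result.

\begin{proposition}\label{prop:fixed}
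For each $\tau$ there is $X\in\fr g^x$ with $|\Tr\tau(x)|\ll d_X(\fr k^x)$ and $d_X(\fr k)\ll\dim\tau$.
\end{proposition}

Put $\vartheta=\Ad x^{-1}$ and $\fr m=(1-\vartheta)\fr g$. Then $\fr g=\fr g^x\oplus\fr m$ is an orthogonal decomposition, and the projection $\pr$ onto $\fr g^x$ is the average of the powers of $\vartheta$. We first conjugate commutators with $x$ into $\exp\fr m$. The argument is modelled on the treatment of the Campbell--Hausdorff series in \cite{BS}, attributed there to Drinfeld.

\begin{lemma}\label{lem:conj}
There is an analytic map $\Phi:\fr m\to\fr m$, defined near $0$, with $\Phi(0)=0$ and invertible derivative at $0$, such that $x^{-1}e^{-U}xe^U$ is $K$-conjugate to $e^{\Phi(U)}$.
\end{lemma}

\begin{proof}
Let $\ca L_j$ be the space of polynomial maps $\fr m\to\fr g$ spanned by the $j$-fold brackets of the maps $U\mapsto\vartheta^iU$. The series $W(U)=\log(e^{-\vartheta U}e^U)$ lies in $\prod_j\ca L_j$. Its linear term is $V=(1-\vartheta)U$, and $\pr V=0$. The inverse of $1-\vartheta$ on $\fr m$ is a polynomial in $\vartheta$, so the $\vartheta^iV$ span $\ca L_1$.

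Suppose that $W'\in\prod_j\ca L_j$ is a formal conjugate of $W$ and that $\pr W'$ vanishes in degrees at most $j$. Write its term of degree $j+1$ as $\sum_i[Q_i,\vartheta^iV]$ with $Q_i\in\ca L_j$. This term has the same projection as $[Q,V]$, where $Q=\sum_i\vartheta^{-i}Q_i$. So conjugating by $e^{-Q}$ kills $\pr W'$ in degree $j+1$ as well.

Thus the analytic equation $\pr\Ad(e^A)W(U)=0$ has a formal solution $A(U)$ without constant term. Artin's theorem \cite[Theorem~1.2]{Artin} states that, over a valued field of characteristic zero, such an equation then has a convergent solution without constant term. For this solution put $\Phi(U)=\Ad(e^{A(U)})W(U)$. Its derivative at $0$ is $1-\vartheta$, and $e^{A(U)}\in K$ for small $U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Apply Clifford's theorem and \eqref{eq:kirillov} to a normal subgroup $\exp(p^{r_0}\fr k)$ of $K$. This gives $X_0\in\fr g$ with $\dim\tau\asymp d_{X_0}(\fr k)$ and
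\begin{equation}\label{eq:average}
\Tr\tau(e^W)=\dim\tau\int_K\psi_{gX_0g^{-1}}(W)\,dg
\end{equation}
for all $W$ in a neighborhood of $0$ independent of $\tau$.

Let $\fr k'=\fr k\cap\fr m$. Fix a large $r$, and put $\fr p=p^r(\fr k^x\oplus\fr k')$ and $P=\exp\fr p$. By the inverse function theorem, $(U_0,U)\mapsto e^{U_0}e^U$ is a measure-preserving bijection $\fr p\to P$. Likewise $\Phi$ carries the normalized Haar measure of $p^r\fr k'$ to that of a lattice $\Lambda\subset\fr m$.

The operator $T=\int_P\tau(u^{-1}xu)\,du$ has trace $\Tr\tau(x)$. By Cauchy--Schwarz and Lemma~\ref{lem:conj},
\[ \frac{|\Tr\tau(x)|^2}{\dim\tau}\le\Tr(T^*T)=\int_P\Tr\tau(x^{-1}u^{-1}xu)\,du=\int_\Lambda\Tr\tau(e^W)\,dW . \]
By \eqref{eq:average}, the right side is $\dim\tau\cdot\vol\ca S$, where
\[ \ca S=\{g\in K:\langle gX_0g^{-1},\Lambda\rangle\subset\roi\}. \]
For $g\in\ca S$, the $\fr m$-component of $gX_0g^{-1}$ is $O(1)$. If $\ca S$ is empty, take $X=0$. Otherwise choose $g_0\in\ca S$ with $\vol\ca S\ll\vol(\ca S\cap Pg_0)$, and put $X=\pr(g_0X_0g_0^{-1})$. Then $X=g_0X_0g_0^{-1}+O(1)$, so $d_X(\fr k)\asymp\dim\tau$.

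Suppose that $e^{U_0}e^Ug_0\in\ca S$. Conjugation by $e^{U_0}$ preserves the norm and the decomposition of $\fr g$, so the $\fr m$-component of $e^UXe^{-U}$ is $O(1)$. But $[U,X]\in\fr m$, and
\[ e^UXe^{-U}=X+[U,X]+O\bigl(\|U\|\cdot\|[U,X]\|\bigr). \]
As $r$ is large, this forces $[U,X]=O(1)$. The set of such $U$ has measure $O(d_X(\fr k')^{-2})$. Hence
\[ |\Tr\tau(x)|\ll d_X(\fr k)/d_X(\fr k')\asymp d_X(\fr k^x).\qedhere \]
\end{proof}

\subsection{The good case}

We now prove the same statement with constants independent of the field. We apply Clifford theory repeatedly, and use the fact that the stabilizers come from subalgebras, as they do in the theory of algebra groups \cite{Is2}.

\begin{proposition}\label{prop:good}
Let $K$ be good, let $x\in K$ have order prime to $p$, and let $\tau$ be irreducible. Then $\dim\tau=q^j(1+O(q^{-1}))$ for an integer $j\geq0$. If $\Tr\tau(x)\ne0$, there is $X\in\fr g^x$ with
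\[ |\Tr\tau(x)|\ll d_X(\fr k^x),\qquad d_X(\fr k)\ll\dim\tau, \]
such that $\tau$ contains the representation of $\exp(p\fr k)$ attached to $\psi_X$.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a suborder.} Let $\ca A$ be a suborder and $\lambda$ a representation of $H$. Say that $X$ \emph{occurs} in $\lambda$ if $\psi_X$ appears in the Fourier expansion of $\Tr\lambda\circ\exp$ on $\fr j$. By \eqref{eq:kirillov} the coefficients are nonnegative, so nothing cancels on restriction to a smaller lattice. Write $\perp$ for orthogonal complements in $\fr k$ with respect to $B_X$. Consider the pairs $(\ca A,\lambda)$ such that
\begin{equation}\label{eq:pair}
\tau=\Ind_H^K\lambda,\qquad\text{and }\fr a^\perp\subset\fr a\text{ for every $X$ occurring in }\lambda .
\end{equation}
The pair $(\fr M,\tau)$ is one. Choose one with $\ca A$ minimal.

Let $X$ occur in $\lambda$, let $\Omega$ be the $P$-orbit of $\psi_X$, and put
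\[ \ca B=\{a\in\ca A:\Tr(X[a,\ca J])\subset\roi_E\},\qquad\fr b=\fr g\cap\ca B=\fr a\cap\fr j^\perp . \]
The identity $[ab,Y]=[a,bY]+[b,Ya]$ shows that the $*$-stable module $\ca B$ is an algebra. So $\ca A'=\ca B+\ca J$ is a suborder. It depends only on $\Omega$, and its radical contains $\ca J$. Since $gYg^{-1}-Y=[g,Yg^{-1}]$, the stabilizer of $\psi_X|_{\fr j}$ in $H$ is $G\cap\ca B$. Lifting unitary elements shows that the stabilizer of $\Omega$ is $H'=G\cap\ca A'$.

By Clifford theory, $\lambda=\Ind_{H'}^H\lambda'$, where $\lambda'|_P$ is a multiple of $\rho_\Omega$. For any $X$ occurring in $\lambda'$ we have $\psi_X|_{\fr j}\in\Omega$. So $\fr a'=\fr j+(\fr a\cap\fr j^\perp)$ contains $\fr a^\perp$, and
\[ \fr a'^\perp\subset\fr a^{\perp\perp}\cap\fr j^\perp=\fr a\cap\fr j^\perp\subset\fr a' . \]
Thus $(\ca A',\lambda')$ satisfies \eqref{eq:pair}, and minimality gives $\ca A'=\ca A$. In other words, $\fr a=\fr j+\fr b$, and $\lambda|_P$ is a multiple of $\rho=\rho_\Omega$.

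\emph{Step 2: the Frobenius formula.} The obstruction to extending $\rho$ to $H$ lies in $H^2(\sR,\mathbb C^\times)$. It vanishes on subgroups of order prime to $p$, by coprimality. It also vanishes on the derived group of $\sR$, which has index prime to $p$ and, since $p\ge5$, trivial Schur multiplier \cite{St}. So $\rho$ has an extension $\tilde\rho$, and $\lambda=\tilde\rho\otimes\sigma$ for an irreducible representation $\sigma$ of $\sR$. Therefore
\begin{align}
\dim\tau&=[K:H]\,\dim\rho\,\dim\sigma,\label{eq:dim}\\
\Tr\tau(x)&=\sum_y[K^y:H^y]\,\Tr\tilde\rho(y)\,\Tr\sigma(y),\label{eq:frob}
\end{align}
where $y$ runs over the $H$-classes of $K$-conjugates of $x$ in $H$. The assertion about $\dim\tau$ follows from \eqref{eq:dim}, \eqref{eq:index} and the degree estimate in the proof of Lemma~\ref{lem:finite}.

By Schur--Zassenhaus, the $H$-class of $y$ is determined by its class in $\sR$. That class is determined by the eigenvalues in each factor, and these lie among the reductions of the eigenvalues of $x^{\pm1}$. So \eqref{eq:frob} has $O(1)$ terms.

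\emph{Step 3: the choice of $X$.} Fix $y$ giving a term of largest absolute value. By Lemma~\ref{lem:glauberman}, some $X\in\fr g^y$ occurs in $\lambda$. We have $\fr a^\perp\subset\fr a$, and $\fr a=\fr j+\fr b$ is an orthogonal sum. Both properties pass to the $y$-fixed parts, since $\fr k=\fr k^y\oplus(1-\Ad y)\fr k$ is $B_X$-orthogonal. Hence
\begin{equation}\label{eq:factor}
d_X(\fr k)=[\fr k:\fr a]\,d_X(\fr j)\,d_X(\fr b),\qquad d_X(\fr k^y)=[\fr k^y:\fr a^y]\,d_X(\fr j^y)\,d_X(\fr b^y).
\end{equation}

The $\roi_E$-bilinear extension of $B_X$ to $\ca B$ factors through $\ca B/(\ca B\cap\ca J)=\ca A/\ca J$. It takes values in $p^{-1}\roi_E/\roi_E$, and satisfies
\[ B_X(ab,c)=B_X(a,bc)+B_X(b,ca). \]
This says that $a\mapsto B_X(a,\cdot)$ is a derivation from $\ca A/\ca J$ to its dual. The algebra is separable, so the derivation is inner. Thus $B_X(a,b)=\phi([a,b])$ on $\fr r$, for a linear form $\phi:\fr r\to p^{-1}\roi/\roi$. By averaging, we may take $\phi$ to be $y$-invariant.

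We are free to add to $X$ any $X'\in\fr g^y$ with $\langle X',\fr j\rangle\subset\roi$. This preserves $\psi_X|_{\fr j}$, hence also $\fr b$ and the validity of \eqref{eq:factor}. It changes $\phi$ by an arbitrary $y$-invariant linear form. So we can arrange that $\phi$ corresponds, under the trace form of $\fr r$, to the element $\xi$ of Lemma~\ref{lem:finite}. Then
\[ |\Tr\sigma(y)|\ll d_X(\fr b^y),\qquad d_X(\fr b)\ll\dim\sigma . \]
Now compare \eqref{eq:factor} with \eqref{eq:dim} and \eqref{eq:frob}, using \eqref{eq:index} and Lemma~\ref{lem:glauberman}. We obtain $|\Tr\tau(x)|\ll d_X(\fr k^y)$ and $d_X(\fr k)\ll\dim\tau$. Finally, conjugate $y$ back to $x$.
\end{proof}

\begin{corollary}\label{cor:regular}
Let $K$ be good, and let $x\in K$ have order prime to $p$ and distinct eigenvalues. In type {\rm(II)} we have $|\Tr\tau(x)|\le1$. In type {\rm(I)} with $n=2$ we have $|\Tr\tau(x)|\le2$.
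\end{corollary}

\begin{proof}
Formula \eqref{eq:factor} applies to every $y$ in \eqref{eq:frob}. Here $\fr k^y$ is abelian, so it gives $\fr a^y=\fr k^y$ and $d_X(\fr j^y)=1$. If $\sR$ is abelian, each term of \eqref{eq:frob} therefore has absolute value $1$.

In type (II), $P$ is normal in $K$ with abelian quotient, so there is at most one term. In type (I) with $n=2$ and $\ca A\ne\fr M$, the algebra $\ca A/\ca J$ is commutative of rank at most $2$. Then $\sR$ has at most two elements with the eigenvalues of $x$, so there are at most two terms.

If $\ca A=\fr M$, then $\fr b=\fr k$ by Nakayama's lemma, so $X$ is scalar modulo $p^{-1}\fr k$. Then $\rho$ factors through the determinant, and $\tau$ is a twist of a representation of $\GL_2^\epsilon(q)$. The character table of that group gives the bound.
\end{proof}

\subsection{The leading constant}\label{sec:constant}

We now prove Theorem~\ref{th:local}(b). By Corollary~\ref{cor:regular} we may assume that $n\ge3$, and also that $\Tr\tau(x)\ne0$. Take $j$ and $X$ from Proposition~\ref{prop:good}, and write $d_X(\fr k)=q^a$ and $d_X(\fr k^x)=q^b$. Since $q$ is large, $a\le j$. Lemma~\ref{lem:matrix} gives $b\le\alpha a\le\alpha j$.

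If $b<\alpha j$, then $|\Tr\tau(x)|\ll q^{-1/(n-1)}(\dim\tau)^\alpha$, which suffices. Otherwise $a=j$ and equality holds in Lemma~\ref{lem:matrix}, so $X\equiv z+p^{-k}X_1$. Both $\ad X_1$ and its reduction have rank $2n-2$. Hence $j=k(n-1)$, and $k\ge1$ because $\dim\tau>1$. Put $K_1=\exp(p\fr k)$.

\emph{The case $k=1$.} Here $X$ is scalar modulo $p^{-1}\fr k$. So $\tau$ is a twist of a representation of $K/K_1=\GL_n^\epsilon(q)$ of dimension $q^{n-1}(1+O(q^{-1}))$. By the degree formulas \cite{Gr,LS}, such representations are twists of the irreducible constituents of the Weil representation. Their characters \cite{Ge} are, up to sign,
\[ g\longmapsto\sum_{\zeta^{q-\epsilon}=1}\theta(\zeta)\,[\dim\ker(g-\zeta)]-\mathbf 1_{\theta=1},\qquad [r]=\frac{(\epsilon q)^r-1}{\epsilon q-1}, \]
where $\theta$ is a character of the group of such $\zeta$. Thus $\dim\tau=q^{n-1}(1+\epsilon/q+O(q^{-2}))$. For $n\ge4$ we get
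\[ |\Tr\tau(x)|\le|[n-1]|+O(q^{n-3})=q^{n-2}(1+\epsilon/q+O(q^{-2})). \]
For $n=3$ we get $|\Tr\tau(x)|\le q+\epsilon+1$. In each case, division by $(\dim\tau)^\alpha$ gives $w+O(q^{-2})$.

\emph{The case $k\ge2$.} Let $\xi$ be the reduction of $X_1$. It differs by a scalar from the reduction of $p^k(X-\Tr X/n)\in\fr k$. Since $n\ge3$, it is the only rank one matrix with this property, so $\xi\in\fr k/p\fr k$.

Let $\rho_1$ be the representation of $K_1$ attached to $\psi_X$. It occurs in $\tau$ and has dimension $d_X(p\fr k)=q^{(k-2)(n-1)}$. Apply the description of stabilizers in Step~1 with $\ca A=\fr M$. Here $\ca B$ is the centralizer of $X_1$ modulo $p^{k-1}$. It maps onto the centralizer of $\xi$, by the equality of ranks above. So $\rho_1$ and $\xi$ have the same stabilizer in $K$.

The rank one elements of trace $\Tr\xi$ in the Lie algebra of $\GL_r^\epsilon(q)$ are all conjugate. Counting pairs of a vector and a covector, or vectors of given hermitian norm, shows that their number is
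\[ \nu_r=\frac{q^r-\epsilon^r}{q-\epsilon}\cdot\begin{cases}q^{r-1}&\Tr\xi\ne0,\\ q^{r-1}-\epsilon^{r-1}&\Tr\xi=0.\end{cases} \]
So $\dim\tau=e\,\nu_nq^{(k-2)(n-1)}$, where $e$ is the multiplicity of $\rho_1$. Since $j=k(n-1)$, we have $e=1+O(q^{-1})$, and thus $e=1$.

A rank one matrix commuting with $x$ modulo $p$ is supported on a single eigenspace of $x$. So at most $\nu_{n-1}+O(q^{2n-6})$ conjugates of $\rho_1$ are fixed by $x$. By Lemmas~\ref{lem:glauberman} and~\ref{lem:matrix}(b), each contributes at most $(\dim\rho_1)^\alpha$ to $|\Tr\tau(x)|$; here we use $d_X(p\fr h)=d_{p^2X}(\fr h)$. Hence
\[ \frac{|\Tr\tau(x)|}{(\dim\tau)^\alpha}\le\frac{\nu_{n-1}}{\nu_n^\alpha}+O(q^{-2}). \]
For $n\ge4$ the right side is $(1+\epsilon/q)^{1-\alpha}+O(q^{-2})=w+O(q^{-2})$. For $n=3$ it is $1\pm1/(2q)+O(q^{-2})\le w+O(q^{-2})$. This completes the proof of Theorem~\ref{th:local}.\qed

\subsection{The supercuspidal case}\label{sec:supercuspidal}

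For $x\in G$ of finite order, put
\[ O_x(\tau)=\int_{G^x\backslash G}\Tr\tau(g^{-1}xg)\,dg, \]
where $\Tr\tau$ is extended by zero, and $K$ and $K\cap G^x$ have volume one. The class of $x$ meets $K$ in finitely many $K$-classes. So $O_x(\tau)$ is a finite linear combination of values of $\Tr\tau$ at conjugates of $x$, with coefficients independent of $\tau$. If $K$ is good of type (I) and $x\in K$ has order prime to $p$, there is only one $K$-class \cite[\S7]{Ko}, and $O_x(\tau)=\Tr\tau(x)$.

\begin{proposition}\label{prop:cusp}
Let $\tau$ be a supercuspidal type of $K=\GL_n(\roi)$, and let $x\in\GL_n(F)$ be noncentral of finite order. Then $O_x(\tau)=0$ unless $F[x]$ is a field. Suppose that it is a field of degree $d$.
\begin{enumerate}
\item[(a)] We have $|O_x(\tau)|\le C(\dim\tau)^{1/d}$, and $|O_x(\tau)|\le C$ if $d=n$, with $C$ independent of $\tau$.
\item[(b)] If $K$ is good and $x\in K$ has order prime to $p$, then $|O_x(\tau)|\le(\dim\tau)^{1/d}$, and $|O_x(\tau)|\le n$ if $d=n$.
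\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau$ be the type of a unitary supercuspidal $\pi$. Let $\pi'$ be the Jacquet--Langlands transfer of $\pi$ to $D^\times$, where $D$ is a central division algebra of degree $n$. Let $t$ be the number of unramified characters fixing $\pi$. Extend $\Tr\tau$ to $F^\times K$ by the central character of $\pi$. Its complex conjugate is a sum of pseudo-coefficients of the $n/t$ unramified twists of $\pi$ with that central character.

The semisimple orbital integrals of a pseudo-coefficient of $\pi$ are given by \cite[Lemma~I.3.1]{HT}. They vanish unless $F[x]$ is a field. In that case they equal $(-1)^{n-n/d}\delta_x\overline{\Tr\pi'(x')}$, where $x'\in D^\times$ has the characteristic polynomial of $x$, and $\delta_x$ is the formal degree of the Steinberg representation of $G^x/F^\times$.

By Clifford theory, $\pi'|_{\roi_D^\times}$ is a sum of $t$ irreducible representations of equal dimension. Applying the formula to $x$ and to $1$, we find that one of them, say $\tau'$, satisfies
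\begin{equation}\label{eq:JL}
|O_x(\tau)|\le n\delta_x|\Tr\tau'(x')|,\qquad\dim\tau=n\delta_1\dim\tau' .
\end{equation}
In case (b), $\delta_x=\frac dn\prod_{0<i<n/d}(q^{di}-1)$. So $\delta_x^2\asymp q^{n(n-d)/d}$ and $\delta_1^2\asymp q^{n(n-1)}$.

We may assume that $\Tr\tau'(x')\ne0$. Let $C'=D^{x'}$, and take $X\in C'$ from Proposition~\ref{prop:fixed} in case (a), or from Proposition~\ref{prop:good} in case (b). If $d=n$, then $C'$ is commutative and $d_X(\roi_{C'})=1$. Together with Corollary~\ref{cor:regular}, this proves the two special assertions for $d=n$.

Choose a maximal subfield $L\subset C'$ containing $X$. Then $D$ is free of rank one over $L\otimes_FL$. Let $X_i$ and $x_i$ be the images of $X$ and $x'$ under the $n$ embeddings of $L$ in $\bar F$. The eigenvalues of $\ad X$ on $D$ are the $X_i-X_j$, and those on $C'$ are the ones with $x_i=x_j$. Put
\[ \Sigma=\sum_{i,j}\log_q\max(1,|p(X_i-X_j)|), \]
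and let $\Sigma_0$ be the part of this sum with $x_i=x_j$. Lemma~\ref{lem:blocks} gives $\Sigma\ge d\,\Sigma_0$.

\emph{Case (a).} There are finitely many $C'^\times$-classes of fields $L$, and conjugation preserves $\roi_D$. For a fixed $L$, after extension of scalars, $\roi_D$ is commensurable with a lattice spanned by eigenvectors of $L\otimes L$. Hence $d_X(\roi_D)^2\asymp q^\Sigma$ and $d_X(\roi_{C'})^2\asymp q^{\Sigma_0}$. Now \eqref{eq:JL} gives the result.

\emph{Case (b).} As $p>n$, the extension $L/F$ is tame. So it has a basis $(b_i)$ whose trace-dual basis satisfies $|b_i^\vee|=|b_i|^{-1}$. If $\sum z_i\otimes b_i\in L\otimes L$ is integral over $\roi$, then $|z_i|\le|b_i|^{-1}$, and so $|\sum z_iab_i|\le|a|$ for $a\in D$. Therefore $\roi_D$ and its maximal ideal $\fr p_D$ are modules over the maximal order of $L\otimes L$. On any lattice that is a module over this order, $\len(p\ad X)$ is the sum of $\log_q\max(1,|\cdot|)$ over its eigenvalues.

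Let $\Lambda=(1-\Ad x')\roi_D$. Since $\roi_D/\fr p_D$ is commutative,
\[ \roi_D=\roi_{C'}\oplus\Lambda,\qquad\fr p_D=\fr p_{C'}\oplus\Lambda . \]
The dual lattice of $\roi_D$ is $p^{-1}\fr p_D$. It follows that $d_X(\Lambda)^2=q^{\Sigma-\Sigma_0}$. It also follows that $q^I:=d_X(\roi_{C'})^2$ is the order of the image of $p\ad X:\roi_{C'}\to C'/\fr p_{C'}$. The submodule $\roi[x']+\fr p_{C'}$ has index $q^{n-d}$, and its image has order $q^{\Sigma_0}$. So $\Sigma_0\ge I-(n-d)$, and
\[ \log_qd_X(\roi_D)^2=I+\Sigma-\Sigma_0\ge I+(d-1)\Sigma_0\ge dI-(d-1)(n-d). \]
By \eqref{eq:JL},
\[ |O_x(\tau)|^{2d}\ll q^{dI+n(n-d)}\ll q^{-d(d-1)}(\dim\tau)^2 . \]
As $d\ge2$ and $q$ is large, this proves (b).
\end{proof}

\section{The archimedean places}

\begin{proposition}\label{prop:arch}
Let $x\in\mathrm U(n)$ be noncentral. Then $|\Tr\tau(x)|\ll_x(\dim\tau)^\alpha$ for all irreducible representations $\tau$ of $\mathrm U(n)$. If $x$ has $d$ distinct eigenvalues, all of the same multiplicity, then $\alpha$ may be replaced by $1/d$, and by $0$ if $d=n$.
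\end{proposition}

\begin{proof}
Let $x=\mathrm{diag}(x_1,\dots,x_n)$, let $(a_i)$ be the highest weight of $\tau$, and put $t_i=a_i+n-i$. These are distinct integers, and $\dim\tau\asymp\prod_{i<j}|t_i-t_j|$.

We use Weyl's character formula at a singular element, as in \cite[Prop.~1.9]{CC}. It expresses $\Tr\tau(x)$ as a linear combination, with coefficients bounded in terms of $x$, of the Weyl dimension polynomial of the centralizer of $x$ evaluated at permutations of $(t_i)$. So after permuting the $t_i$,
\[ |\Tr\tau(x)|\ll_x\prod_{i<j,\ x_i=x_j}|t_i-t_j| . \]
The assertions about equal multiplicities now follow from Lemma~\ref{lem:blocks}.

In general, divide the indices into nonempty sets $I$ and $J$ without separating equal $x_i$. Put $\Pi=\prod_{i\in I,j\in J}|t_i-t_j|$. For $i,i'\in I$ and a fixed $j\in J$, we have $|t_i-t_{i'}|\le2|t_i-t_j||t_{i'}-t_j|$. So the product of $|t_i-t_{i'}|$ over pairs in $I$ is $O(\Pi^{\#I-1})$, and similarly for $J$. The product $\Pi_0$ over pairs of both kinds is thus $O(\Pi^{n-2})$. Hence $\Pi_0\ll(\Pi_0\Pi)^\alpha\asymp(\dim\tau)^\alpha$.
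\end{proof}

\section{Proof of the main theorems}

We return to the notation of section~\ref{sec:global}. Constants may now depend on $G$ and $K$. As a representation of $K$, the space $L^2(G(F)\backslash G(\Adl))$ is $\bigoplus_{g\in R}L^2(K_g\backslash K)$. The elements of $K_g$ that are central in $G$ form the group $\mu$. So, as in \cite[\S5]{Co}, Frobenius reciprocity gives
\begin{equation}\label{eq:global}
m(\tau)-C_1\dim\tau=\sum_{g\in R}\frac1{\#K_g}\sum_{x\in K_g\smallsetminus\mu}\ \prod_v\Tr\tau_v(x_v).
\end{equation}
Each $x$ here is noncentral at every place. Let $N$ be a common multiple of the $\#K_g$. Call a finite place $v$ \emph{good} if $v\nmid N$ and $K_v$ is good of type (I). Almost all places are good.

\subsection{Upper bounds}

Apply Proposition~\ref{prop:arch} at the infinite places, Theorem~\ref{th:local}(b) at the good places of $S(\tau)$, and Theorem~\ref{th:local}(a) at its other places. The remaining factors in \eqref{eq:global} have absolute value $1$. Since $\sum_vq_v^{-2}$ converges, we obtain \eqref{eq:main1}.

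Let $n\ge3$. Split and inert places each have density $1/2$, so Mertens' theorem for $F$ and $E$ gives
\begin{equation}\label{eq:mertens}
\prod_{q_v\le T,\ w_v>1}w_v\asymp(\log T)^\kappa .
\end{equation}
Take $T=\log(2+\dim\tau)$. There are $O(T)$ places in $S(\tau)$, so those with $q_v>T$ contribute a bounded factor to \eqref{eq:main1}. This proves \eqref{eq:main2}.

For Theorem~\ref{th:cusp}, group the terms of \eqref{eq:global} by $G(F)$-conjugacy. This gives the trace formula for a compact quotient,
\begin{equation}\label{eq:orbital}
m(\tau)-C_1\dim\tau=\sum_\gamma c_\gamma\prod_{v\mid\infty}\Tr\tau_v(\gamma)\prod_{v\nmid\infty}O_\gamma(\tau_v).
\end{equation}
Here $\gamma$ runs over a fixed finite set of noncentral torsion elements of $G(F)$, and the $c_\gamma$ do not depend on $\tau$.

Let $\tau$ be supercuspidal. By Proposition~\ref{prop:cusp}, $\gamma$ contributes only if it generates a field at each $v\in S(\tau)$. It then has $d$ eigenvalues of equal multiplicity, for some divisor $d\ge\ell$ of $n$. By Propositions~\ref{prop:cusp} and~\ref{prop:arch}, its term is $O((\dim\tau)^{1/d})$, and it is $O(n^{\#S(\tau)})$ if $d=n$. This is the upper bound of Theorem~\ref{th:cusp}.

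\subsection{Lower bounds}

\emph{Theorem~\ref{th:main}.} Let $x_0\in K_g$ have an eigenvalue of multiplicity exactly $n-1$. We construct local representations at good places with $q=q_v>N+1$.

If $v$ is split, choose a character $\theta\ne1$ of $\mathbb F_q^\times$ that is trivial on the $N$th roots of unity. Let $\tau_v$ be the irreducible representation of $\GL_n(\mathbb F_q)$ on $\theta$-homogeneous functions on $\mathbb F_q^n\smallsetminus0$. If $x^N=1$, then $\Tr\tau_v(x)$ is the number of lines fixed by $x$. For $n\geq3$ this gives
\[ \dim\tau_v=\frac{q^n-1}{q-1},\qquad\Tr\tau_v(x_0)=\frac{q^{n-1}-1}{q-1}+1 . \]
For $n=2$ the same holds at the infinitely many split places where $x_0$ is diagonalizable, and we use only those.

If $n=3$, we also use the inert places. Choose a nilpotent $X_1\in\fr k$ of rank one, with reduction $\xi\neq0$. Then $\psi_{p^{-2}X_1}\circ\log$ is a character of $K_{v,1}=\exp(p\fr k)$. As in section~\ref{sec:constant}, its stabilizer is that of $\xi$. This stabilizer is $H=H_0K_{v,1}$, where $H_0$ is the centralizer of $X_1$. The character is trivial on $H_0\cap K_{v,1}$, because $X_1Y$ is nilpotent whenever $Y$ commutes with $X_1$. So it extends to a character of $H$ of order $p$, and this induces an irreducible representation $\tau_v$ of $K_v$. If $x^N=1$, then $\Tr\tau_v(x)$ is the number of conjugates of $\xi$ fixed by $x$. In particular,
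\[ \dim\tau_v=\nu_3=(q^3+1)(q-1),\qquad\Tr\tau_v(x_0)=\nu_2=q^2-1 . \]

In every case $\tau_v$ is trivial on $\mu$, its trace is nonnegative on each $K_g$, and
\[ \Tr\tau_v(x_0)=\bigl(w_v+O(q^{-2})\bigr)(\dim\tau_v)^\alpha . \]
Let $\tau$ have these components at all the chosen places with $q_v\le T$, and be trivial elsewhere. Every term of \eqref{eq:global} is nonnegative, so
\[ m(\tau)-C_1\dim\tau\gg\Tr\tau(x_0)\gg(\dim\tau)^\alpha\prod_{v\in S(\tau)}w_v . \]
For $n\ge3$ we have $\log\dim\tau\asymp T$, so \eqref{eq:mertens} shows that \eqref{eq:main2} is attained as well.\qed

\medskip
\emph{Theorem~\ref{th:cusp}.} Let $x_0\in K_g$ generate a field of degree $\ell$ over $E$. This extension is cyclotomic, hence cyclic. By Chebotarev's theorem, there are infinitely many good split places $v$ at which $F_v[x_0]\subset M_n(F_v)$ is an unramified field of degree $\ell$. When $q=q_v$ is large, $\mathbb F_{q^\ell}^\times$ has a regular character trivial on the $N$th roots of unity. Let $\sigma_v$ be the corresponding cuspidal representation of $\GL_\ell(\mathbb F_q)$. By Green's formula \cite{Gr}, its trace at a noncentral element of order dividing $N$ is $(-1)^{\ell-1}\ell$ if the characteristic polynomial is irreducible, and $0$ otherwise.

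If $n=\ell$, take $\tau_v=\sigma_v$ at any $s\geq1$ such places, and $\tau_v=1$ elsewhere. Each product in \eqref{eq:global} is $0$ or $((-1)^{n-1}n)^s$, and the second value occurs for $x_0$. So the error has order $n^s$.

If $m=n/\ell\ge2$, fix one such $v$. Let $L_0=F_v(\varpi)$ with $\varpi^m=p$, and let $L=L_0\otimes F_v[x_0]$. Identify $\roi_v^n$ with $\roi_L$ as an $\roi_v[x_0]$-module, and let $\fr A$ be the hereditary order stabilizing the ideals of $\roi_L$. For $k\ge1$, the element $\varpi p^{-2k}$ is minimal, of odd level $2km-1$. The associated maximal simple types of \cite{BK} are therefore of the form $(J,\chi\otimes\sigma)$, where
\[ J=\GL_\ell(\roi_{L_0})(1+p^k\fr A), \]
$\chi$ is a character, and $\sigma$ is a cuspidal representation of $\GL_\ell(\mathbb F_q)$. We may take $\chi$ of $p$-power order and $\sigma=\sigma_v$. Let $\tau_v=\Ind_J^{K_v}(\chi\otimes\sigma_v)$, and let $\tau$ be trivial at the other places. As $k\to\infty$,
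\[ \dim\tau\asymp q^{k\ell^2m(m-1)},\qquad[K_v^{x_0}:J^{x_0}]\asymp q^{k\ell m(m-1)}\asymp(\dim\tau)^{1/\ell}. \]
If an element $x$ in \eqref{eq:global} generates a field of degree $\ell$ at $v$, its trace is $(-1)^{\ell-1}\ell$ times its number of fixed points on $K_v/J$. These terms all have the same sign, and $x_0$ has at least $[K_v^{x_0}:J^{x_0}]$ fixed points. By Proposition~\ref{prop:cusp}, all other terms are $o((\dim\tau)^{1/\ell})$. So the error has order $(\dim\tau)^{1/\ell}$.\qed

\subsection{Other signatures}\label{sec:signature}

Finally, let $G$ have any signatures at infinity. Fix a compact open subgroup $K_f=\prod K_v$ of its finite adelic points. Consider $\tau=\tau_\infty\otimes\tau_f$, trivial on $Z(F)\cap K_f$, where $\tau_f$ is an irreducible representation of $K_f$ and $\tau_\infty$ is an irreducible algebraic representation of $G(F\otimes\mathbb R)$ with regular highest weight. Define
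\[ m(\tau)=\sum_\pi m(\pi)\dim\Hom_{K_f}(\tau_f,\pi_f), \]
where $\pi$ runs over the discrete automorphic representations such that $\pi_\infty$ lies in the discrete series $L$-packet with the infinitesimal character of $\tau_\infty$.

\begin{corollary}
With a suitable $C_1>0$, the upper bound of Theorem~\ref{th:cusp} holds in this setting. So do \eqref{eq:main1} and \eqref{eq:main2}, provided that $F\ne\QQ$ or $G$ is anisotropic.
\end{corollary}

\begin{proof}
Apply Arthur's formula \cite[Theorem~6.1, Corollary~6.2]{Arthur} to the character of $\tau_f$. It expresses $m(\tau)$ as a sum over the rational Levi subgroups of $\mathrm{Res}_{F/\QQ}G$ that contain a real maximal torus compact modulo their $\QQ$-split center. The term of a proper Levi subgroup depends linearly on the constant term of $\Tr\tau_f$.

For supercuspidal $\tau$ these constant terms vanish. If $G$ is anisotropic, there are no proper rational Levi subgroups. If $F\ne\QQ$, none of them contains such a torus, because the real split rank of its center exceeds its $\QQ$-split rank.

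In each case only the term of $G$ remains. It is a finite sum over semisimple classes that are elliptic at infinity and meet $K_f$ adelically. These classes have finite order by Kronecker's theorem. The central ones contribute $C_1\dim\tau$ with $C_1>0$, and the others give an expression of the form \eqref{eq:orbital}. Each archimedean factor is a character value of $\mathrm U(n)$, and each $O_\gamma(\tau_v)$ is as described at the start of section~\ref{sec:supercuspidal}. The local bounds therefore apply as before.
\end{proof}

\end{document}
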